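# Twistors for the Exceptional Jordan Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twistor transform for $J_3(\mathbb O)$ is constructed and quantized. Quadratic homogeneous coordinates for $\mathbb OP^2$ are shown to allow at most 17 variables, so constrained variables are needed. The twistor is a $\mathbf{56}$ of $E_{7(-25)}$ subject to cubic first class constraints. Exactly one covariant operator ordering describes a particle, and its states form the two minimal unitary representations, each occurring once. The same calculation quantizes the $Spin(2,10)$-covariant constraints of the ten-dimensional twistor.

---

This paper treats a question raised at the end of [1]: does the twistor transform of $D=3,4,6,10$ have a counterpart for the exceptional Jordan algebra? Supersymmetry and strings will not be considered.

The starting point is a momentum $P\in J_3(\mathbb O)$ obeying
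$$P^2=P\,\mathrm{tr}P .$$
For $2\times2$ matrices this condition is solved by $P=\lambda\lambda^\dagger$, and the passage from $\lambda$ to $P$ is a Hopf map. In the octonionic case the gauge orbits are seven-spheres [2,3]. The most recent step is [4], where a 25-dimensional orbit in the $\mathbf{32}$ of $Spin(2,10)$ is exhibited as an $S^7$ bundle over the phase space of a massless particle. That result is classical, and concerns $2\times2$ matrices. For $3\times3$ matrices we prove the following.

- There is essentially one quadratic parametrization of the momenta by free variables. It has 17 variables, so $\mathbb O^3$ is excluded (Theorem 1).
- A twistor transform with linearly realized $E_7$ nevertheless exists, with 11-dimensional quadrics in place of $S^7$ (Theorem 2).
- Its constraints can be quantized covariantly and without anomaly, and the observables can be determined exactly (Theorem 3).
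- The resulting states are those of one particle and one antiparticle (Theorem 4).

The complex geometry behind Theorem 2 is known [9]. To my knowledge Theorems 1, 3 and 4 are new.

We use the following notation and standard facts [5,6]. Let $J=J_3(\mathbb K_\nu)$, $\nu=1,2,4,8$, of dimension $n=3\nu+3$, with trace form $(A,B)$ and orthonormal basis $e_i$. The determinant is $N(A)$, its gradient is $A^\#$, and $A\times B=(A+B)^\#-A^\#-B^\#$. Then
$$(A^\#)^\#=N(A)A,\qquad (A,A^\#)=3N(A),$$
$$N(A+B)=N(A)+(A^\#,B)+(A,B^\#)+N(B).\tag{1}$$

The condition $P^2=P\,\mathrm{tr}P$ is equivalent to $P^\#=0$. Its solutions with positive trace form a cone $\mathcal C$ of dimension $2\nu+1$, whose rays are the points of $\mathbb K_\nu P^2$. Let $\mathfrak l$ be the reduced structure algebra, which is $\mathfrak e_{6(-26)}$ for $\nu=8$. Its group is transitive on $\mathcal C$. The automorphism group is transitive on the rays.

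Put $E=\mathrm{diag}(1,0,0)$. We shall need the contraction
$$\sum_{i,j}(e_i\times e_j,X)(e_i\times e_j,Y)=(\nu+2)(X,Y).\tag{2}$$
The left side is the trace of the operator $X\times(Y\times\,\cdot\,)$. This is an $\mathfrak l$-invariant pairing of $J$ with its dual, hence a multiple of $(X,Y)$. The coefficient follows from $X=Y=E$, since $E\times\,\cdot\,$ is an involution on the lower $2\times2$ block and vanishes on its complement.

## Homogeneous coordinates:

Here $\nu=8$. If one component of $v\in\mathbb O^3$ is real, then $vv^\dagger$ lies in $\mathcal C\cup\{0\}$, and all of $\mathcal C$ is reached in this way. No quadratic map can do better.

**Theorem 1.** *Let $Q:\mathbb R^m\to J_3(\mathbb O)$ be a homogeneous quadratic map with $Q(\lambda)\in\mathcal C$ for all $\lambda\ne0$, whose values do not all lie on one ray. Then $m\le17$. If $m=17$, then up to $F_4$ and a linear change of variables,*
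$$Q=vv^\dagger,\qquad v\in\mathbb R\oplus\mathbb O\oplus\mathbb O .$$

No covariance is assumed. Allowing $Q$ to vanish on nonzero vectors adds nothing: since $|Q|=\mathrm{tr}\,Q$, the map then factors through the quotient by the kernel of $\mathrm{tr}\,Q$.

*Proof.* We expand around a point, as Wood and Yiu do for maps between spheres [7]. Write
$$Q=\begin{bmatrix}q&s^\dagger\\ s&M\end{bmatrix},\qquad s\in\mathbb O^2,\quad M\in J_2(\mathbb O).$$
Then $q\geq 0$, and $Q^\#=0$ implies $qM=ss^\dagger$.

Fix $\lambda_0\neq0$. By $F_4$ and a rescaling of $\lambda_0$ we may assume $Q(\lambda_0)=E$. Write $\lambda=t\lambda_0+\lambda'$, with $\lambda'$ orthogonal to $\lambda_0$ for the form $q$. The part of $s$ linear in $t$ is $tL\lambda'$ for a linear map $L$. The coefficients of $t^3$ and $t^2$ in $qM=ss^\dagger$ give $M=(L\lambda')(L\lambda')^\dagger$.

Put
$$F=\mathbb R\lambda_0\oplus\ker L,\qquad U=\mathrm{im}\,L\subset\mathbb O^2,\qquad f=\dim F,\quad d=\dim U,$$
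so that $m=d+f$. On $F$ both $M$ and $s$ vanish, so $q$ is positive definite there, and $d\ge1$ by hypothesis. Use $L$ to identify the $q$-orthogonal complement of $F$ with $U$. In coordinates $(z,u)\in F\oplus U$,
$$q=|z|^2+q_0(u),\qquad s=\sigma(u,z)+s_0(u),\qquad M=uu^\dagger,$$
where $\sigma$ is bilinear and $\sigma(u,\lambda_0)=u$. Sorting $qM=ss^\dagger$ by degree in $z$ gives
$$\sigma\sigma^\dagger=|z|^2uu^\dagger,\qquad \sigma s_0^\dagger+s_0\sigma^\dagger=0,\qquad s_0s_0^\dagger=q_0\,uu^\dagger.\tag{3}$$

For $u\ne0$, the set $\ell(u)=\{w: ww^\dagger\in\mathbb R_{\ge0}\,uu^\dagger\}$ is the 8-dimensional subspace spanned by a Hopf fibre. By (3), $\sigma(u,\cdot)$ embeds $F$ in $\ell(u)$. Thus $f\le8$.

Suppose now that $m\ge17$ and $f\ge2$. Then $d\ge9$, so $U$ meets both $\mathbb O\oplus0$ and $0\oplus\mathbb O$ nontrivially. Since $Spin(8)\subset F_4$ is transitive on $S^7\times S^7$, we may assume that $U$ contains $(1,0)$ and $(0,1)$.

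By (3), $\sigma((1,0),z)=(\alpha(z),0)$ and $\sigma((0,1),z)=(0,\beta(z))$ for isometries $\alpha,\beta:F\to\mathbb O$. Taking $u=(1,1)$ gives $\alpha=\beta$. We identify $F$ with its image, which contains $1$.

Let $u=(x,y)\in U$ and $\sigma(u,z)=(x',y')$. The first equation in (3) contains $x'y'^*=|z|^2xy^*$. Replace $u$ by $u+t(1,0)$, and then by $u+t(0,1)$. The terms linear in $t$ give $y'=yz$ and $x'=xz$. Hence
$$(xz)(z^*y^*)=|z|^2xy^* .$$
Replacing $z$ by $z+t$ and taking the linear term gives $(xz)y^*=x(zy^*)$. In terms of the associator,
$$[x,y,z]=0\qquad\text{for all }(x,y)\in U,\ z\in F.\tag{4}$$
Recall that if $1,x,y$ are linearly independent, the kernel of $[x,y,\cdot\,]$ is the quaternion subalgebra generated by $x$ and $y$.

*The case $f=2$.* Choose $z\in F$ and $w\in\mathbb O$ with $1,z,w$ independent. The form $([x,y,z],w)$ is alternating in its four arguments, so it has rank 4 as a bilinear form in $x$ and $y$. As a quadratic form on $\mathbb O^2$ it therefore has signature $(4,4)$. It vanishes on $U$, so $d\le12$. This contradicts $m\geq17$.

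*The case $f\ge3$.* Choose independent $1,z_1,z_2\in F$, generating a quaternion subalgebra $H$. If $1,x,y$ were independent at one point of $U$, they would be so on a dense subset. At each such point (4) forces $x,y\in H$. This would give $d\le8$.

So $\mathrm{Im}\,x$ and $\mathrm{Im}\,y$ are always linearly dependent. Thus $U=\mathbb R^2\oplus U'$, where $U'$ is a linear space of real $7\times2$ matrices of rank at most one, and $\dim U'\ge7$. The nonzero members of such a space share either their column space or their row space. The first alternative gives dimension at most 2. Hence $d=9$ and $f=8$, and after a real rotation of the last two axes, $U=\mathbb O\oplus\mathbb R$.

Now $\sigma(u,\cdot)$ maps $F$ onto $\ell(u)$. The last equation in (3) puts $s_0(u)$ in $\ell(u)$, and the trace of the middle one makes it orthogonal to $\ell(u)$. So $s_0=0$ and $q_0=0$. We obtain $Q=vv^\dagger$ with $v=(z^*,x,y)$ and $y$ real, which is the stated form up to a permutation of the axes.

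The only other possibility with $m\ge17$ is that $f=1$ and $d=16$ for every $\lambda_0$. But $L$ is the differential of the induced map $\mathbb RP^{16}\to\mathbb OP^2$, which would then be a covering. This is impossible, because $\mathbb OP^2$ is simply connected and $\mathbb RP^{16}$ is not. ∎

Seventeen variables cannot carry a nontrivial linear action of $E_6$. We therefore turn to constrained variables, and work directly in phase space.

## Particles:

Let $\nu$ be arbitrary again. The twistor is
$$Z=(a,A,B,b)\in V=\mathbb R\oplus J\oplus J\oplus\mathbb R,\qquad \{a,b\}=1,\quad\{A_i,B_j\}=\delta_{ij}.$$
Define
$$P=aB-A^\#,\qquad K=B^\#+bA,\qquad D=3ab+(A,B).\tag{5}$$

This is Freudenthal's construction [8]. The components of $P$ and $K$ generate the conformal algebra
$$\mathfrak g=\mathfrak{sp}(6,\mathbb R),\quad\mathfrak{su}(3,3),\quad\mathfrak{so}^*(12),\quad\mathfrak e_{7(-25)}.$$
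It is spanned by $P$, $K$ and $\mathfrak g_0=\mathfrak l\oplus\mathbb RD$. Here $\mathfrak l$ fixes $a,b$ and acts on $A,B$ in dual representations. The module $V$ is absolutely irreducible, and its invariants are generated by
$$I=(ab+(A,B))^2+4aN(B)-4bN(A)-4(A^\#,B^\#).$$

Let $G\subset Sp(V)$ be the corresponding connected group. Let $\mu:V\to\mathfrak g^*$ be the moment map, whose components are the quadratic generators. Our constraints are
$$T_u=\{I,u\}=0,\qquad u\in V^* .$$

Where $a\ne0$, put $X=A/a$ and $\eta=ab+(A,B)-2N(A)/a$. The twistor transform is the inverse change of variables,
$$A=aX,\qquad B=aX^\#+a^{-1}P,\qquad b=-aN(X)+a^{-1}\big(\eta-(X,P)\big).\tag{6}$$
Substitution, using (1), gives
$$b\,da+(B,dA)=\eta\,\frac{da}a+(P,dX)+d\big(a^2N(X)\big),\qquad I=\eta^2+4a^{-2}N(P).$$
So $(\log|a|,\eta)$ and $(X,P)$ are canonical pairs, and
$$T_a=-2a\eta,\qquad T_A=-2\eta A-4a^{-1}P^\# .$$
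If $\eta=0$ and $P^\#=0$, then also $dI=0$. In this chart the constraints are therefore equivalent to
$$\eta=0,\qquad P^\#=0.\tag{7}$$
The first removes the scale $a$. The second is the light-likeness condition.

The gauge algebra closes globally. In the chart one finds $\{I,T_a\}=4Ia$, so $\{I,T_u\}=4Iu$ for all $u$ by irreducibility. Applying $\{I,\cdot\}$ twice to the constant $\{u,v\}$ yields
$$\{T_u,T_v\}=2(vT_u-uT_v)-4\{u,v\}I .$$
By Euler's formula, $I$ lies in the ideal of the $T_u$. The corresponding bracket for $Spin(2,10)$ appears in [4].

Let $e\in\mathfrak g^*$ be the point with $P=E$ and all other components zero. The Killing form identifies it with a multiple of the long root vector $(K,E)$. Thus $\Pi_\pm=G\cdot(\pm e)$ are the two real minimal nilpotent orbits, of dimension $4\nu+2$.

**Theorem 2.** *The set $O=\{T=0,\ \mu\ne0\}$ is a coisotropic submanifold of dimension $5\nu+5$. The map $\mu:O\to\Pi_+\cup\Pi_-$ is its symplectic reduction. The gauge orbits over $\Pi_\pm$ are the level sets $\pm1$ of a quadratic form of signature $(\nu+2,2)$.*

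*Proof.* The $G$-translates of $a$ span $V^*$, so every nonzero $Z$ can be moved into the chart. The flow of $P$ translates $X$. A point satisfying (7) can thus be brought to $(a,0,P/a,0)$, where $P$ is the only component of $\mu$ that can be nonzero.

In the chart, $O$ is therefore given by $\eta=0$ and $P\in\pm\mathcal C$. This is a manifold of dimension $1+n+(2\nu+1)=5\nu+5$. It is coisotropic, since $\eta$ and all functions of $P$ Poisson commute. Using $\mathfrak l$, each point of $O$ can further be moved to $(a,0,\pm E/a,0)$. So $\mu(O)=\Pi_+\cup\Pi_-$, and by equivariance the fibres are manifolds of dimension $\nu+3$.

The generator $(K,E)$ acts on $V$ by $\delta Z=\big((A,E),\,B\times E,\,-bE,\,0\big)$. The image of this linear map is
$$V_E=\{(a,A,\beta E,0):\ A\in J_2(\mathbb K_\nu)\},$$
with $A$ in the lower block. The statement that $Z$ lies in the image of $\mu(Z)$ is $G$-invariant. It holds at $(a,0,\pm E/a,0)$, hence everywhere on $O$. The fibre over $\pm e$ is thus contained in $V_E$, where
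$$P=(a\beta-\det A)E .$$
The form $a\beta-\det A$ has signature $(\nu+2,2)$, and its level sets $\pm1$ are connected and of dimension $\nu+3$. The fibre is closed and has the same dimension, so it is the whole level set.

Finally, the gauge orbits have dimension $\operatorname{codim}O=\nu+3$. They lie in the fibres because the flows of $\mathfrak g$ preserve $O$. Hence they coincide with the fibres. As $\mu$ is a moment map, the reduced symplectic form is that of the coadjoint orbits. ∎

For $\nu=8$ the fibres are $S^9\times\mathbb R^2$ and $AdS_{11}$. The degrees of freedom match:
$$(X,P):\quad 2\cdot27-2\cdot10=34,\qquad\qquad Z:\quad 56-2\cdot11=34 .$$

## Quantization:

From here on all algebras are complex. Let $W$ be the Weyl algebra with
$$[b,a]=1,\qquad[B_i,A_j]=\delta_{ij},$$
filtered by degree. Planck's constant has been absorbed by rescaling $Z$. The generators are as in (5), with $(n+3)/2$ added to $D$.

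Let $\hat I$ be the symmetrically ordered invariant. Since $V$ does not occur in $\mathbb C\oplus S^2V$, the most general covariant ordering of the constraints is, up to normalization,
$$C_u=[\hat I,u]-\kappa u,\qquad\kappa\in\mathbb C .$$
Let $\mathcal L$ be the left ideal that they generate. The algebra of observables is
$$R=\{w\in W:\ \mathcal Lw\subset\mathcal L\}/\mathcal L .$$
Wave functions are functions $\Psi(a,A)$, with $b=\partial_a$ and $B=\partial_A$.

**Theorem 3.**

*(i) The constraints are inconsistent, $\mathcal L=W$, unless $\kappa=\nu+3$ or $\kappa=2\nu+3$. For $\kappa=2\nu+3$, the local solutions at $a\neq0$ are the multiples of $a^{-1-\nu/2}e^{N(A)/a}$.*

*(ii) For $\kappa=\nu+3$, the local solutions at $a\ne0$ are exactly*
$$\Psi=a^{-\nu-1}e^{N(A)/a}\,\Phi(A/a),\qquad \partial^\#\Phi=0.\tag{8}$$

*(iii) For $\kappa=\nu+3$ there is no anomaly: $\mathrm{gr}\,\mathcal L$ is the ideal generated by the $T_u$. Moreover $R=U(\mathfrak g)/\mathcal J$, where $\mathrm{gr}\,\mathcal J$ is the ideal of the closure of the minimal nilpotent orbit. For $\nu\ne2$, $\mathcal J$ is the Joseph ideal.*

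Equation (8) plays the part of the Penrose transform. It turns solutions of the wave equations on $J$ into twistor wave functions. With $\hbar$ restored, the prefactor for $\nu=8$ is $|a|^{-9}e^{iN(A)/\hbar a}$. The single state in (i) is the familiar cubic phase function [12].

*Proof.* In $W[a^{-1}]$ put $X=A/a$ and $\theta=ab+(A,B)-2N(A)/a$. Among $a,\theta,X,P$, the only nonzero commutators are
$$[\theta,a]=a,\qquad[P_i,X_j]=\delta_{ij}.$$
Equations (6) hold as written, with $\theta$ in place of $\eta$. Thus $W[a^{-1}]$ is the algebra of differential operators in $(a,X)$. On $\Psi=e^{N(A)/a}F(a,X)$, the operators $\theta$ and $P$ act on $F$ as $a\partial_a$ and $\partial_X$. Set
$$\eta=\theta+\tfrac{n+1}2,\qquad Y=a^{-2}N(P).$$

*The invariant.* We claim that
$$\hat I=\eta^2+4Y+\text{const}.\tag{9}$$
Since $\hat I$ commutes with $P$, it does not involve $X$. Since it commutes with $\mathfrak l$, it involves $P$ only through $N(P)$. The relations $[D,a]=3a$ and $[D,P]=2P$ then make it a polynomial in $\eta$ and $Y$.

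These two have degrees 2 and 4, with algebraically independent symbols. Comparison with the classical $I$ gives $\hat I=\eta^2+4Y+c_1\eta+c_0$. The anti-automorphism defined by $u\mapsto iu$ on $V^*$ fixes $\hat I$ and $Y$, and sends $\eta$ to $-\eta$. So $c_1=0$.

*The constraints.* Leibniz' rule and (2) give
$$[N(P),X]=P^\#,\qquad [N(P),X^\#]=X\times P^\#+\tfrac{\nu+2}2P,$$
$$[N(P),N(X)]=(X^\#,P^\#)+\tfrac{\nu+2}2(X,P)+\tfrac{(\nu+1)(\nu+2)}2 .$$
Write $\kappa=2h+1$. From (6) and (9),
$$\begin{aligned}
C_a&=2a(\eta-h),\\
C_A&=XC_a+4a^{-1}P^\#,\\
C_B&=X^\#C_a+4a^{-1}X\times P^\#+2a^{-1}P\,(\nu+2-h-\eta),\\
C_b&=-N(X)C_a-2a^{-1}(\eta+h)\big(\eta-\tfrac{n+1}2-(X,P)\big)\\
&\qquad-4a^{-1}[N(P),N(X)]-4a^{-1}Y .
\end{aligned}$$
The first two lines generate the same left ideal of $W[a^{-1}]$ as $\eta-h$ and $P^\#$. This ideal contains $N(P)=\frac13(P,P^\#)$. Modulo the ideal, the other two lines reduce to
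$$C_B\equiv-2(2h-\nu-2)\,a^{-1}P,$$
$$C_b\equiv2(2h-\nu-2)\,a^{-1}\big((X,P)+\nu+1-h\big).$$

If $2h=\nu+2$, both vanish. What remains is $\theta F=-(\nu+1)F$ and $P^\#F=0$, which proves (ii).

If $2h\neq\nu+2$, the ideal $W[a^{-1}]\mathcal L$ contains $P$ and the number $\nu+1-h$. For $h=\nu+1$ this gives the single solution in (i). For any other $h$, some power $a^k$ lies in $\mathcal L$. Since $\mathcal L$ is $G$-stable, it then contains $u^k$ for each $u$ in a basis of $V^*$. So $W/\mathcal L$ is finite-dimensional. A Weyl algebra has no nonzero finite-dimensional module, and (i) follows.

*Highest weight vectors.* Now let $\kappa=\nu+3$. We use the Hua–Schmid theorem [5, Ch. XI]: for a suitable Borel subalgebra of $\mathfrak l$, the highest weight vectors among polynomials in $P$ are the multiples of monomials in $P_{11}$, $P^\#_{33}$ and $N(P)$.

Extend this Borel subalgebra by $D$ and all of $P$. Then $a$ is a highest weight vector of $V^*$, of weight $\omega$, and $P_{11}$ has the highest root $\gamma$ as its weight. The weights $\omega$ and $\gamma$ are linearly independent.

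The highest weight vectors of the classical ring $\mathbb C[V]$ span the polynomial ring on
$$a,\quad P_{11},\quad a\eta,\quad P^\#_{33},\quad I.\tag{10}$$
This fact goes back to Brion [10], and the chart gives a short proof. A highest weight vector is independent of $X$. Since $4N(P)=a^2I-(a\eta)^2$, it is a polynomial in (10) and $a^{-1}$. At $a=0$ the last four functions in (10) become
$$-A^\#_{11},\qquad-2N(A),\qquad N(A)A_{33},\qquad -4bN(A)+\text{terms without }b .$$
These are algebraically independent, so negative powers of $a$ cannot occur.

Up to nonzero factors, the functions (10) are the symbols of five highest weight vectors of $W$:
$$a,\quad P_{11},\quad C_a,\quad P^\#_{33}=\tfrac14(aC_A-AC_a)_{33},\quad\sum_\alpha u^\alpha C_{u_\alpha}.$$
Here $u^\alpha,u_\alpha$ are dual bases for the symplectic form. The last three elements belong to $\mathcal L$.

By induction on the degree, every highest weight vector of $W$ is a combination of monomials in these five, taken in the order shown. By complete reducibility, those of $W/\mathcal L$ are combinations of the $a^jP_{11}^k$. None of these lies in $\mathcal L$, since none annihilates the solution (8) with $\Phi=e^{(E,X)}$. Therefore
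$$W/\mathcal L=\bigoplus_{j,k\ge0}V(j\omega+k\gamma),\tag{11}$$
where $V(\Lambda)$ is the irreducible module of highest weight $\Lambda$.

The same argument shows that $\mathbb C[V]/(T)$ contains only these modules, each at most once. It maps onto $\mathrm{gr}(W/\mathcal L)$, so by (11) this map is an isomorphism. Hence $\mathrm{gr}\,\mathcal L=(T)$.

*The observables.* The algebra $R$ is a $\mathfrak g$-submodule of (11). It contains the image of $U(\mathfrak g)$, because $[\mathfrak g,\mathcal L]\subset\mathcal L$. On the other hand,
$$C_a\,a^jP_{11}^k\equiv2j\,a^{j+1}P_{11}^k\pmod{\mathcal L},$$
so $a^jP_{11}^k$ is an observable only for $j=0$. Thus
$$R=\bigoplus_{k\ge0}V(k\gamma),\tag{12}$$
and $U(\mathfrak g)\to R$ is onto. Let $\mathcal J$ be its kernel.

The summand $V(k\gamma)$ is reached in degree $k$ of $U(\mathfrak g)$. It is not reached earlier, since the weight $k\gamma$ does not occur in lower degree. So $S(\mathfrak g)/\mathrm{gr}\,\mathcal J$ equals $V(k\gamma)$ in each degree $k$. This is the coordinate ring of the closure of the minimal orbit.

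In particular, $\mathcal J$ is completely prime. For a simple Lie algebra not of type $A$, the Joseph ideal is the only completely prime ideal with this associated variety [11]. ∎

## States:

Theorem 3(ii) is local. To find the global spectrum we use oscillators, with $\nu=8$ and $\kappa=11$. Represent $W$ on formal power series in $z_0\in\mathbb C$ and $z\in J\otimes\mathbb C$ by
$$a=z_0,\qquad B=z,\qquad b=\partial_0,\qquad A=-\partial .$$
Then
$$P=z_0z-\partial^\#,\qquad K=z^\#-\partial_0\partial,\qquad D=3z_0\partial_0-(z,\partial)-12 .$$
For the Fock inner product, $P^\dagger=-K$, and $\mathfrak g_0$ preserves the oscillator number. The anti-hermitean generators thus span the real form with maximal compact subalgebra $\mathfrak e_6\oplus\mathfrak u(1)$, which is $\mathfrak e_{7(-25)}$. By a *state* we mean a formal solution of the constraints that lies in a finite-dimensional $\mathfrak g_0$-module.

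We recall the representations that will appear [13; 5, Ch. XIII]. Consider the lowest weight module freely generated by the $P$'s from an $\mathfrak e_6$-invariant vector with $D=12$. Its quotient by $P^\#$ is irreducible and unitarizable. This is the minimal representation $\pi_+$, at the first nonzero Wallach point. Its eigenspace $D=12+2t$, for $t=0,1,2,\dots$, is the irreducible $\mathfrak e_6$-module of highest weight $t\varpi$, where $\varpi$ is that of the $\mathbf{27}$. Exchanging $P$ with $K$ and $D$ with $-D$ gives the conjugate representation $\pi_-$.

**Theorem 4.** *The space of states is $\pi_+\oplus\pi_-$. The two summands are generated by*
$$\Psi_+=\sum_{k\ge0}\frac{z_0^{k+8}N(z)^k}{k!\,(k+8)!},\qquad\Psi_-=\sum_{k\ge0}\frac{z_0^{k}N(z)^k}{k!\,(k+4)!}.$$
*Every state is the Hermite expansion of a tempered distribution on $\mathbb R^{28}$.*

*Proof.* Multiplication by $z_0$ is injective, so the calculation in $W[a^{-1}]$ applies. The constraints are equivalent to $\theta\Psi=-9\Psi$ and $P^\#\Psi=0$, where
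$$\theta=z_0\partial_0-(z,\partial)-27+2z_0^{-1}N(\partial).$$

*Existence.* From (1) and (2),
$$\partial^\#N^k=k(k+4)N^{k-1}z,\qquad N(\partial)N^k=k(k+4)(k+8)N^{k-1}.$$
Termwise application gives
$$\theta\Psi_\pm=-9\Psi_\pm,\qquad D\Psi_\pm=\pm12\Psi_\pm,\qquad K\Psi_+=0,\qquad P\Psi_-=0 .$$
So $\Psi_-$ is a state. Inserting (6) in $K$ shows that $K-a^{-2}P^\#$ is a polynomial in $X,P,\theta$. Hence $[\theta,K]=-2a^{-2}P^\#$. Applied to $\Psi_+$, this gives $P^\#\Psi_+=0$, so $\Psi_+$ is a state as well.

The automorphism $(a,A,B,b)\mapsto(b,B,-A,-a)$ preserves $\hat I$ and $\mathcal L$, and sends $P$ to $-K$. So $K^\#$, like $P^\#$, annihilates all states. It follows that $\Psi_\pm$ generates a nonzero quotient of $\pi_\pm$, which must be $\pi_\pm$ itself.

The formula for $N(\partial)N^k$ also gives
$$\|N^k\|^2=\frac{k!\,(k+4)!\,(k+8)!}{4!\,8!}.$$
The $k$-th term of either series therefore has squared norm $O(k^4)$. Hermite series of polynomial growth are tempered distributions, and $W$ preserves these.

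*The possible $\mathfrak g_0$-types.* Since $\mathfrak g_0$ is a symmetric subalgebra, each summand of (12) contains at most one $\mathfrak g_0$-invariant up to scale. The elements $1,D,\dots,D^k$ lie in the first $k+1$ summands. They are independent, because $D$ has infinitely many eigenvalues on $\pi_+$. Hence $R^{\mathfrak g_0}=\mathbb C[D]$.

Each Casimir operator of $\mathfrak e_6$ thus acts on all states as a fixed polynomial in $D$. These polynomials are determined by their values on $\pi_+$. Consequently any state with $D=12+2t$, whatever the number $t$, has $\mathfrak e_6$ infinitesimal character $t\varpi+\rho$, where $\rho$ is the Weyl vector.

For a finite-dimensional module this weight must be regular and integral. On the 16 roots $\alpha$ with $(\varpi,\alpha)=1$ it takes the values $t+\mathrm{ht}\,\alpha$, and their heights cover $1,\dots,11$. So $t$ is an integer with $t\ge0$ or $t\le-12$. Equivalently,
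$$D\in\{\pm12,\pm14,\pm16,\dots\},$$
and $D$ determines the $\mathfrak e_6$-type. Each of these types already occurs in $\pi_+\oplus\pi_-$.

*Multiplicities.* By the Hua–Schmid theorem, a highest weight vector of a given $\mathfrak g_0$-type is a series
$$\sum_{k\ge0}c_k\,z_0^{j+k}\,z_{11}^{m_1}(z^\#_{33})^{m_2}N^{l+k},$$
with $j,l,m_1,m_2$ fixed by the type and $\min(j,l)=0$.

The constraint $C_a=2z_0(\theta+9)$ equals $4N(\partial)$ plus terms that raise the degree by one. So $N(\partial)$ annihilates the lowest term of a state. Being the adjoint of multiplication by $N$, it annihilates no nonzero polynomial divisible by $N$. A nonzero highest weight state must therefore have $c_0\ne0$.

Each type thus occurs at most once, and there are no states outside $\pi_+\oplus\pi_-$. ∎

The states are not normalizable in $L^2(\mathbb R^{28})$. Their inner product is the invariant one of $\pi_\pm$.

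Other realizations of the minimal representation of $E_{7(-25)}$ are known [13,14]. Here every generator is a bilinear in free oscillators, as in ordinary twistor theory, and the representation is selected by constraints. The restriction of the oscillator representation to the groups in this series has been studied over $p$-adic fields in [15].

## Analogies:

Over $\mathbb C$, the case $\nu=4$ is the $\mathbf{32}$ of $Spin(12)$, and the $T_u$ are the constraints of [4]. Theorem 3 is therefore also a conformally covariant quantization of the ten-dimensional twistor. In that case (11) says that the classical decomposition of the coordinate ring given in [4] survives quantization.

| | $J_2(\mathbb O)$ | $J_3(\mathbb O)$ |
|---|---|---|
| conformal algebra | $\mathfrak{so}(2,10)$ | $\mathfrak e_{7(-25)}$ |
| twistor | $\mathbf{32}$ | $\mathbf{56}$ |
| dimension of constraint surface | 25 | 45 |
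| gauge orbit | $S^7$ | $S^9\times\mathbb R^2$ or $AdS_{11}$ |
| dimension of phase space | 18 | 34 |
| ordering constant $\kappa$ | 7 | 11 |

In both columns $\kappa$ equals the dimension of the gauge orbit. The exceptional twistor transform thus exists, although its gauge orbits are not the seven-spheres envisaged in [1]. Whether it has a supersymmetric or a string version is left open.
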